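# Optimal stopping under probability distortion: short proofs by comparing areas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhou solved the problem of stopping a geometric Brownian motion under distorted probabilities, with a separate argument for each shape of the payoff and the distortion. We give short, self-contained proofs. A stopped state is represented by the region under its tail function, so that the constraint is an area and the objective is a product measure. Each convex case is then one application of Jensen's inequality, and all the concave cases follow from one comparison of areas. We also show that the two published theorems on $S$-shaped and reverse $S$-shaped distortions need an extra hypothesis, and we prove corrected versions.

## 1. Introduction

Suppose that a martingale price stands at 10, and that its holder plans to sell at 5 or at 20, whichever comes first. The higher price is obtained with probability $1/3$, so the plan gains nothing on average. A holder who gives that event the weight $1/2$, however, values the plan at 12.5. Such distortions of probability are an ingredient of cumulative prospect theory [12], and they make dynamic programming inapplicable.

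Xu and Zhou [15] solved the resulting stopping problem, with payoff $u$ and distortion $w$, by optimizing the law of the stopped state. Their main result has three parts:

- the reduction to an optimization over laws (Lemmas 3.1 and 3.2, the latter quoting an embedding theorem of Hall [5]);
- the sufficiency of two-threshold rules when $w$ or $u$ is convex (Theorems 4.2 and 4.5);
- the optimal law when $u$ is concave (Theorems 5.1–5.3).

Their proofs use smoothing, approximation by step functions, an induction on the number of steps, and case-by-case modification of quantile functions.

The simplest later arguments known to us are the following. Henderson, Hobson and Zeng [8] cover convex $w$ through a theorem on quasi-convex objectives. They extend Hall's randomized embedding [4], approximate it by finite mixtures, and pass to the limit by lower semicontinuity. Their theorem does not cover convex $u$, for which the objective need not be quasi-convex in the law. For twice differentiable $u$ with $u''<0$, Xu [14], simplifying Xia and Zhou [13], treats general distortions by a change of variable, a Lagrangian, a concave envelope and integration by parts.

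We read the problem as that of choosing a planar region of given area. For convex $w$ we keep only Hall's two-point identity, as used in [8]. Applied to tail functions, it allows Jensen's inequality to be used directly, without randomized stopping, approximation or semicontinuity. For convex $u$ we write the region as an explicit average of rectangles, which gives the value in one step. This is in the spirit of the sharp inequalities for monotone functions in [6].

For concave $u$ we keep the idea of a concave envelope from [13, 14], which is Myerson's ironing [10]. We apply it to the tail function, where the comparison is pointwise; inverse functions play a similar role in mechanism design [1, 11]. What remains is the layer-cake formula, or bathtub principle [9], and no change of variable, Lagrangian or smoothness is needed. The embedding is proved by a dyadic form of the constructions of Dubins [3] and Chacon and Walsh [2].

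Lemmas 3.1 and 3.2 and Theorems 4.2, 4.5 and 5.1 of [15] are obtained at full strength. Theorems 5.2 and 5.3 of [15] are false as printed, and we give counterexamples. We prove them under the analogue of the hypothesis already made in Theorem 5.1 there. We also prove them whenever a finite optimum exists and the concavity is strict.

Section 2 states the problem and Section 3 turns it into a problem about regions. Sections 4 and 5 treat the convex and concave cases, and Section 6 concludes. The Appendix is needed only for the second corrected version.

## 2. Optimal stopping formulation

### 2.1. The problem

Let $B$ be a Brownian motion with respect to a given filtration, and let $\mathcal T$ be the set of almost surely finite stopping times. The price follows $dP_t=\mu P_t\,dt+\sigma P_t\,dB_t$, with $P_0,\sigma>0$. Given a continuous nondecreasing payoff $U\ge0$, the agent maximizes
$$\int_0^\infty w\big(\mathbf P(U(P_\tau)>y)\big)\,dy$$
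over $\tau\in\mathcal T$.

### 2.2. Transformation

Put $\beta=1-2\mu/\sigma^2$. If $\beta\le0$, the price reaches every level above $P_0$ and the value is $\sup U$. Otherwise, following [15], set $s=P_0^\beta$, $u(x)=U(x^{1/\beta})$ and
$$S_t=P_t^\beta=s\exp\big(\beta\sigma B_t-\tfrac12\beta^2\sigma^2t\big).$$
We use only that $S$ is a positive continuous martingale that starts at $s$ and tends to $0$. Subtracting a constant makes $u(0)=0$.

**Assumption.** The function $u:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, with $u(0)=0$. The function $w:[0,1]\to[0,1]$ is continuous and strictly increasing, with $w(0)=0$ and $w(1)=1$.

For a random variable $X\ge0$ and for $\tau\in\mathcal T$, write
$$J(X)=\int_0^\infty w\big(\mathbf P(u(X)>y)\big)\,dy,\qquad J(\tau)=J(S_\tau),\qquad V=\sup_{\tau\in\mathcal T}J(\tau).$$

## 3. Distribution/quantile formulation

The tail function and the decreasing quantile function of $X$ are
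$$H(x)=\mathbf P(X>x),\qquad Q(p)=\inf\{x\ge0:H(x)\le p\},\quad 0<p<1.$$
In the notation of [15], these are $1-F(x)$ and $G(1-p)$. Both describe the same *region* in $[0,\infty)\times(0,1)$:
$$A=\{(x,p):p<H(x)\}=\{(x,p):x<Q(p)\}.$$
We write $|A|$ for its area. With $\xi$ uniform on $(0,1)$, the variable $Q(\xi)$ has the law of $X$. Conversely, any nonincreasing $Q\ge0$ is, off a countable set, the quantile function of $Q(\xi)$. We write $J(Q)$ for $J(Q(\xi))$.

**Lemma 3.1.** *We have $\mathbf EX=|A|=\int_0^\infty H\,dx=\int_0^1Q\,dp$ and*
$$J(X)=\int_0^1u(Q(p))\,dw(p)=\iint_A du(x)\,dw(p)=\int_0^\infty w(H(x))\,du(x).$$

*Proof.* The set $\{p:u(Q(p))>y\}$ is an interval with left end $0$ and length $\mathbf P(u(X)>y)$. Its $dw$-measure is therefore $w(\mathbf P(u(X)>y))$. Integrating in $y$ gives the first formula for $J$. The rest is Tonelli's theorem. ∎

**Lemma 3.2.** *A law on $(0,\infty)$ is the law of $S_\tau$ for some $\tau\in\mathcal T$ if and only if its mean is at most $s$.*

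*Proof.* Necessity follows from optional stopping and Fatou's lemma.

For sufficiency, let $Q$ be the quantile function of the law. Obtain $Q_n$ by averaging $Q$ over each dyadic interval of length $2^{-n}$, and let $R_n$ be the finite set of values of $Q_n$. Let $\tau_0$ be the time at which $S$ first hits $\int Q\in(0,s]$. It is finite because $S_t\to0$. Let $\tau_{n+1}$ be the first time from $\tau_n$ on at which $S\in R_{n+1}$.

On each dyadic interval of length $2^{-n}$, the value of $Q_n$ is the midpoint of the two (possibly equal) values of $Q_{n+1}$. By monotonicity, no point of $R_{n+1}$ lies strictly between these two. From the midpoint, the martingale $S$ thus moves to each with probability $1/2$. By induction, $S_{\tau_n}$ has the law of $Q_n(\xi)$.

Put $\tau=\lim\tau_n$ and $S_\infty=0$. Then $S_{\tau_n}\to S_\tau$ almost surely, and $Q_n\to Q$ at continuity points of $Q$. Hence $S_\tau$ has the law of $Q(\xi)$. This law has no mass at $0$, so $\tau<\infty$ almost surely. ∎

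Call $Q$ *admissible* if it is nonincreasing and nonnegative with $\int Q\le s$. For such $Q$ and $0<\varepsilon<1$, Lemma 3.2 embeds $(1-\varepsilon)Q+\varepsilon s$. Letting $\varepsilon\downarrow0$ and using Fatou's lemma gives $J(Q)\le V$. Consequently
$$V=\sup\{J(Q):Q\text{ admissible}\},\tag{3.1}$$
and every strictly positive maximizer is realized by an optimal stopping time.

## 4. Convex $w(\cdot)$ or $u(\cdot)$

For $0<a\le s\le b$, let $\tau_{a,b}=\inf\{t\ge0:S_t\notin(a,b)\}$. If $a=b$, then $J(\tau_{a,b})=u(s)$. If $a<b$, optional stopping shows that $S$ exits at $b$ with probability $(s-a)/(b-a)$, so
$$J(\tau_{a,b})=\Big(1-w\Big(\frac{s-a}{b-a}\Big)\Big)u(a)+w\Big(\frac{s-a}{b-a}\Big)u(b).\tag{4.1}$$
Adding the constant $s-\mathbf ES_\tau\ge0$ to $S_\tau$ cannot decrease $J$. To bound $V$ from above, it is therefore enough to bound $J(X)$ for $X>0$ with $\mathbf EX=s$.

### 4.1. Convex $w(\cdot)$

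**Theorem 4.1** ([15, Theorem 4.2]). *If $w$ is convex, then $V=\sup_{0<a\le s\le b}J(\tau_{a,b})$. In particular, any maximizing pair $(a,b)$ gives an optimal stopping time $\tau_{a,b}$.*

*Proof.* Let $X>0$ have mean $s$ and law $\eta$. If $X\equiv s$, then $J(X)=J(\tau_{s,s})$. Otherwise $m=\mathbf E(X-s)^+=\mathbf E(s-X)^+$ is positive. Put
$$\nu(da,db)=\frac{b-a}{m}\,\eta(da)\,\eta(db),\qquad 0<a\le s<b.$$
For bounded Borel $f$,
$$\int\mathbf Ef(S_{\tau_{a,b}})\,d\nu=\frac1m\iint_{a\le s<b}\big[(b-s)f(a)+(s-a)f(b)\big]\,\eta(da)\,\eta(db)=\mathbf Ef(X).$$
Thus $\nu$ is a probability measure and $H=\int H_{a,b}\,d\nu$, where $H_{a,b}$ is the tail function of $S_{\tau_{a,b}}$. Jensen's inequality gives $w(H)\le\int w(H_{a,b})\,d\nu$. Integrating against $du$ yields $J(X)\le\int J(\tau_{a,b})\,d\nu$. ∎

An agent with a convex distortion therefore needs only a stop-loss level and a profit target, whatever the shape of the payoff.

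### 4.2. Convex $u(\cdot)$

**Theorem 4.2** ([15, Theorem 4.5]). *If $u$ is convex, then*
$$V=\sup_{0<a\le s\le b}J(\tau_{a,b})=\sup_{0<p\le1}w(p)\,u(s/p).$$
*In particular, any maximizing pair $(a,b)$ gives an optimal stopping time $\tau_{a,b}$.*

*Proof.* Let $M$ be the last supremum, and let $X>0$ have mean $s$. Then $\rho(dx)=H(x)\,dx/s$ is a probability measure on $\{H>0\}$, and
$$Q(p)=\int_0^\infty\mathbf 1_{\{p<H(x)\}}\,dx=\int\frac{s}{H(x)}\,\mathbf 1_{\{p<H(x)\}}\,\rho(dx).$$
Apply $u$, use Jensen's inequality and $u(0)=0$, and integrate against $dw(p)$. This gives
$$J(X)\le\int u\big(s/H(x)\big)\,w(H(x))\,\rho(dx)\le M.\tag{4.2}$$
Conversely, (4.1) shows that $J(\tau_{a,s/p})\to w(p)u(s/p)$ as $a\downarrow0$. Hence $M\le\sup J(\tau_{a,b})\le V\le M$. ∎

The integrand in (4.2) tends to $u(s)$ as $x\downarrow0$. So if $u(s)<M<\infty$, the last inequality is strict and no stopping time is optimal: the agent would like to push the stop-loss level down to zero.

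## 5. Concave $u(\cdot)$

Throughout this section $u$ is concave, and primes denote right derivatives. Put $I(z)=\inf\{x\ge0:u'(x)\le z\}$, with $\inf\emptyset=\infty$. This is the function $(u')_l^{-1}$ of [15]. Since $u'$ is nonincreasing and right-continuous, $x<I(z)$ if and only if $u'(x)>z$.

Let $\hat w$ be the least concave majorant of $w$. It is continuous, agrees with $w$ at $0$ and $1$, and is affine on each component of the open set $\{w<\hat w\}$. Since $\hat w<1$ on $[0,1)$, its derivative is positive on $(0,1)$. For $t\ge0$ define
$$k(x,p)=u'(x)\hat w'(p),\qquad A_t=\{k>t\},\qquad Q_t(p)=I\big(t/\hat w'(p)\big).$$
Then $A_t$ is the region of $Q_t$. Call a function *ironed* if it is constant on each component of $\{w<\hat w\}$. Every $Q_t$ is nonincreasing and ironed.

**Lemma 5.1.** *If $Q$ is admissible with region $A$, then*
$$J(Q)\le\iint_Ak\,dx\,dp=\int_0^\infty|A\cap A_t|\,dt\le\int_0^\infty\big(s\wedge|A_t|\big)\,dt.\tag{5.1}$$
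*The first inequality is an equality if $Q$ is ironed. The second is an equality if $|A|=s$ and, up to null sets, $A_\lambda\subseteq A\subseteq\{k\ge\lambda\}$ for some $\lambda\ge0$.*

*Proof.* We have $J(Q)=\int w(H)\,du\le\int\hat w(H)\,du=\iint_Ak$. If $Q$ is ironed, the right end $H(x)$ of the interval $\{Q>x\}$ cannot lie inside a component of $\{w<\hat w\}$, so $w(H)=\hat w(H)$.

The middle identity is Tonelli's theorem, and the last inequality holds because $|A|\le s$. Under the stated condition, $A\subseteq A_t$ for $t<\lambda$ and $A_t\subseteq A$ for $t\ge\lambda$. The last two integrands then agree. ∎

### 5.1. Concave or arbitrary $w(\cdot)$

**Theorem 5.2.** *Suppose that*
$$\int_0^1I\big(\lambda/\hat w'(p)\big)\,dp=s\quad\text{for some }\lambda\ge0.\tag{5.2}$$
*Then $J(Q_\lambda)=V$. If also $Q_\lambda>0$, there is an optimal $\tau$ for which $S_\tau$ has the law of $Q_\lambda(\xi)$.*

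*Proof.* For $Q=Q_\lambda$ both inequalities in (5.1) are equalities. Apply (3.1) and Lemma 3.2. ∎

For concave $w$ we have $\hat w=w$, and this is Theorem 5.1 of [15].

### 5.2. Reverse $S$-shaped and $S$-shaped $w(\cdot)$

Fix $r\in(0,1)$, which is $1-q$ in [15]. The distortion is *reverse $S$-shaped* if it is concave on $[0,r]$ and convex on $[r,1]$. It is *$S$-shaped* if it is convex on $[0,r]$ and concave on $[r,1]$. Let $C$ be the open interval of concavity, namely $(0,r)$ or $(r,1)$.

For $a,\lambda\ge0$, set $Q_{a,\lambda}=a$ off $C$, and on $C$ set
$$Q_{a,\lambda}=\begin{cases}a\vee I(\lambda/w')&\text{in the reverse $S$-shaped case},\\ a\wedge I(\lambda/w')&\text{in the $S$-shaped case}.\end{cases}$$
These functions are nonincreasing. They describe a floor and a ceiling on the selling price, respectively. Theorems 5.2 and 5.3 of [15] assert that a strictly positive solution of the program
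$$\text{maximize }J(Q_{a,\lambda})\quad\text{subject to}\quad a,\lambda\ge0,\quad\int_0^1Q_{a,\lambda}\,dp=s\tag{5.3}$$
is an optimal quantile function. The corrected statement is as follows.

**Theorem 5.3.** *Let $Q^*=Q_{a^*,\lambda^*}$ solve (5.3), with $Q^*>0$. Assume one of the following.*

*(a) Condition (5.2) holds.*

*(b) The value $V$ is finite and attained, and either $u$ is strictly concave or $w$ is strictly concave on $C$.*

*Then there is an optimal $\tau$ for which $S_\tau$ has the law of $Q^*(\xi)$.*

*Proof under (a).* By (3.1) and Lemma 3.2, it is enough to find a feasible point of (5.3) with value $V$.

In the reverse $S$-shaped case, let $\kappa$ be the minimum of $(1-w(p))/(1-p)$ over $[0,r]$, attained at $p_0$. The line $1-\kappa(1-p)$ dominates $w$ on $[0,r]$ by the choice of $\kappa$, and on $[r,1]$ by convexity. It touches $w$ at both ends of $L=(p_0,1)$.

In the $S$-shaped case, let $\kappa$ be the maximum of $w(p)/p$ over $[r,1]$, attained at $p_0$. Likewise, the line $\kappa p$ dominates $w$ and touches it at both ends of $L=(0,p_0)$.

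In both cases, concavity on $C$ gives $w'\ge\kappa$ on $C\cap(0,p_0)$ and $w'\le\kappa$ on $C\cap(p_0,1)$. Replacing $w$ by the line on $L$ therefore produces a concave majorant, which must be $\hat w$. Thus, almost everywhere, $\hat w'=\kappa$ off $C$, while on $C$ it equals $\kappa\vee w'$ or $\kappa\wedge w'$, respectively.

As $I$ is nonincreasing, $Q_\lambda=Q_{a,\lambda}$ almost everywhere, with $a=I(\lambda/\kappa)$. For the $\lambda$ of (5.2), this point is feasible, and it has value $V$ by Theorem 5.2. ∎

The proof under (b) is in the Appendix.

### 5.3. Discussion

The proof of Theorem 5.2 in [15] improves a Lagrangian for fixed $\lambda$, but the improved function need not satisfy the constraint on the mean. The following examples contradict the published statements. They also show that neither attainment nor strictness can be deleted from (b).

**Example 1.** Take $u(x)=x$ and the distortion of [15, Example 2], which is $2p-2p^2$ on $[0,\frac12]$ and $2p^2-2p+1$ on $[\frac12,1]$. Here $I(z)=\infty$ for $z<1$ and $I(z)=0$ for $z\ge1$. Feasibility in (5.3) forces $\lambda\ge2$ and $a=s$, so the program returns $Q^*\equiv s$, with value $s$. But Theorem 4.2 gives $V=s\sup_pw(p)/p=2s$.

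**Example 2.** Take
$$u(x)=\min\{6x,\,x+5,\,8\},\qquad w(p)=\min\{3p/2,\,(p+1)/2\},\qquad r=\tfrac12.$$
This $w$ is both $S$-shaped and reverse $S$-shaped, and $I$ takes the values $0$, $1$ and $3$. Write $(b,c)$ for the function equal to $b$ on $(0,\frac12)$ and to $c$ on $(\frac12,1)$. For $b\ge c$ its value is $(3u(b)+u(c))/4$.

- For $s=\frac32$, the reverse $S$-shaped program admits only $(\frac32,\frac32)$ and $(3,0)$, with values $6.5$ and $6$. The admissible function $(2,1)$ has value $6.75$.
- For $s=\frac52$, the $S$-shaped program admits only $(\frac52,\frac52)$, $(4,1)$ and $(5,0)$, with values $7.5$, $7.5$ and $6$. The admissible function $(3,2)$ has value $7.75$.

Each program thus has a strictly positive solution that is not optimal. Optimal stopping times do exist, since $(2,1)$ and $(3,2)$ give equality in (5.1), with $\lambda=\frac32$ and $\lambda=\frac12$.

## 6. Concluding remarks

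The solution rests on three operations on the region of the stopped state. For convex $w$, its vertical sections are averages of those of two-point laws. For convex $u$, its horizontal sections are averages of those of rectangles of area $s$. For concave $u$, it is compared with the level sets of $u'\hat w'$. The arguments apply unchanged to any positive continuous martingale that tends to zero.

We have not treated the combination of an $S$-shaped payoff with a reverse $S$-shaped distortion, which Section 6 of [15] outlines without stating a theorem. See [7] for a related model.

## Appendix: Proof of Theorem 5.3 under (b)

We first show that the bound (5.1) is always sharp. This determines $V$ even when (5.2) fails.

**Lemma A.1.** *For concave $u$ and any $w$,*
$$V=\int_0^\infty\big(s\wedge|A_t|\big)\,dt.$$
*If $V$ is finite and attained, then $|A_\lambda|\le s\le|\{k\ge\lambda\}|$ for some $\lambda\in[0,\infty)$.*

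*Proof.* Denote the integral by $W$, so that $V\le W$ by (5.1). Let $\lambda=\inf\{t\ge0:|A_t|\le s\}$, with the conventions $Q_\infty=0$ and $A_\infty=\emptyset$. Monotone convergence gives $|A_\lambda|\le s$.

If $\lambda=0$, then $Q_0$ gives equality throughout (5.1). If $\lambda>0$, fix $z\in[0,\lambda)$. Since $|A_z|>s$, continuity in $c$ lets us choose $c\ge0$ so that $Q=Q_\lambda\vee(Q_z\wedge c)$ has integral $s$. This $Q$ is admissible and ironed, and its region $A$ lies between $A_\lambda$ and $A_z$. Hence $|A\cap A_t|=s\wedge|A_t|$ for all $t\notin(z,\lambda)$. Letting $z\uparrow\lambda$ gives $V\ge W$.

Now let $V$ be finite and attained by a region $A$. Then $\lambda<\infty$, because $W\ge\lambda s$. If $\lambda=0$, the set $\{k\ge\lambda\}$ has infinite area. Otherwise, equality in (5.1) forces $|A\cap A_t|=s$ for almost every $t<\lambda$. Thus $|A|=s$, and $A\subseteq\{k\ge\lambda\}$ up to a null set. ∎

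*Proof of Theorem 5.3 under (b).* Take $\lambda$ from Lemma A.1. As before, we need a feasible point of (5.3) with value $V$.

Suppose first that $\lambda=0$. Then $I(0)\le s$ and $u(I(0))=\max u$. For $a\ge I(0)$ we have $Q_{a,0}\ge I(0)$, so $J(Q_{a,0})=\max u$. The integral of $Q_{a,0}$ increases continuously from $I(0)$ to $\infty$, so some such $a$ is feasible.

Suppose next that $\lambda>0$ and $u$ is strictly concave. Each horizontal line meets $\{k=\lambda\}$ at most once, so this set is null. Hence $|A_\lambda|=s$, and (a) applies.

Finally, suppose that $\lambda>0$ and $w$ is strictly concave on $C$. Let $\kappa$, $p_0$ and $L$ be as in Section 5.2, and put
$$a_-=I(\lambda/\kappa),\qquad a_+=\sup\{x\ge0:\kappa u'(x)\ge\lambda\},\qquad\sup\emptyset=0.$$
Off $L$ the function $\hat w'$ is strictly decreasing, so the part of $\{k=\lambda\}$ with $p\notin L$ is null. Writing $\ell>0$ for the length of $L$, we obtain
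$$|\{k\ge\lambda\}|=|A_\lambda|+\ell\,(a_+-a_-).$$
By Lemma A.1, some finite $a\in[a_-,a_+]$ satisfies $|A_\lambda|+\ell\,(a-a_-)=s$.

On $C\cap(0,p_0)$ we have $w'>\kappa$, and hence $I(\lambda/w')\ge a_+$. On $C\cap(p_0,1)$ we have $w'<\kappa$, and hence $I(\lambda/w')\le a_-$. For either shape, therefore, $Q_{a,\lambda}$ equals $a$ on $L$ and equals $Q_\lambda$ almost everywhere off $L$. It is ironed, its integral is $s$, and its region lies between $A_\lambda$ and $\{k\ge\lambda\}$ up to null sets. Lemma 5.1 gives $J(Q_{a,\lambda})=V$. ∎
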